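# Balanced configurations without symmetry: short proofs in lower dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn, Elkies, Kumar and Schürmann showed that points on a sphere can be in equilibrium under every force law without symmetry forcing this. Their examples start in dimension 7. One of them, in dimension 12 and checked by computer, has no symmetry at all. We give short proofs by hand and lower these dimensions to 6 and 8. The six-dimensional example consists of two cubes and a cross-polytope. We also shorten the proof of their spherical design criterion and prove their twelve-dimensional statement without a computer.

## 1. Introduction

Let $X\subset\mathbb R^n$ be finite and let $x\neq0$. The *shells* of $X$ about $x$ are the sets $\{y\in X:\langle x,y\rangle=u\}$ for $u\in\mathbb R$. We say that $X$ is *balanced about* $x$ if every shell sums to a multiple of $x$.

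A finite set $\mathcal C\subset S^{n-1}$ is *balanced* if it is balanced about each of its points. This is the standard reformulation of equilibrium under all force laws [3, §1]. A *symmetry* of $\mathcal C$ is an orthogonal map preserving $\mathcal C$. The set is *group-balanced* if, for each $x\in\mathcal C$, the stabilizer of $x$ in the symmetry group fixes only the multiples of $x$. Group-balanced sets are balanced.

### Previous results

Leech's classification [6] shows that the converse holds in $\mathbb R^3$. The main result of Cohn, Elkies, Kumar and Schürmann [3] is that it fails in higher dimensions, and that a balanced set can even have trivial symmetry group. Their proof has three parts.

1. They prove that a spherical design with few inner products is balanced. This is [3, Theorem 2.1], stated as Theorem 3 below.
2. They construct 28 points in $\mathbb R^7$ that are balanced but not group-balanced. They modify the set of edge midpoints of a simplex, then determine the symmetry groups before and after the modification. The latter step requires counting the regular tetrahedra through each point.
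3. They construct 25 balanced points in $\mathbb R^{12}$ with trivial symmetry group. This uses the theory of spectral embeddings, a tabulated strongly regular graph given by its $25\times25$ adjacency matrix, and a computer check that the graph has no nontrivial automorphism.

I know of no simpler proof and no lower-dimensional examples. Pierson and Wellman [8, §1.1] list the existence of a balanced set that is not group-balanced as open in dimensions 4, 5 and 6.

### What is new

We prove both forms of the main result of [3] in lower dimensions.

**Theorem 1.** *There is a set of 28 unit vectors in $\mathbb R^6$ that is balanced but not group-balanced.*

**Theorem 2.** *There is a balanced set of 57 unit vectors in $\mathbb R^8$ with trivial symmetry group.*

The proofs (§§2–4) are self-contained. They use no spherical designs, strongly regular graphs, classification results or computers. The proof of Theorem 1 does not even determine a symmetry group. The idea is that balance can be checked piece by piece, so one can superimpose simple pieces whose symmetries do not match.

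To cover the original statements in their exact form, we also prove the following two results of [3]. Neither is needed for Theorems 1 and 2.

**Theorem 3.** *Let $\mathcal C\subset S^{n-1}$ be a spherical $t$-design such that $|\{\langle x,y\rangle:y\in\mathcal C,\ y\ne\pm x\}|\le t$ for each $x\in\mathcal C$. Then $\mathcal C$ is balanced.*

**Theorem 4.** *There is a balanced set of 25 unit vectors in $\mathbb R^{12}$ with trivial symmetry group.*

Our proof of Theorem 3 (§5) keeps the interpolation idea of [3] and replaces the rest of the argument by one differentiation. Our proof of Theorem 4 (in the appendix) replaces the computer check by an argument with a root system. Dimensions 4 and 5 are not settled here.

## 2. Checking balance piece by piece

Two facts are immediate from the definition.

- Balance of $X$ about $x$ is unaffected by rescaling $X$ or $x$.
- A disjoint union of sets balanced about $x$ is balanced about $x$.

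So we may check each piece of a configuration separately, at any convenient scale.

**Lemma.** *Suppose that $X=-X$, that $\sum_{y\in X}\langle x,y\rangle y$ is a multiple of $x$, and that $\langle x,y\rangle\in\{0,\pm1\}$ for every $y\in X$ not parallel to $x$. Then $X$ is balanced about $x$.*

*Proof.* Discard the multiples of $x$ from $X$; this affects neither the hypotheses nor the conclusion. Let $S_u$ be the sum of the shell with inner product $u$. Since $X=-X$, we have $S_0=0$ and $S_{-1}=-S_1$. Hence $2S_1=\sum_y\langle x,y\rangle y$, which is a multiple of $x$. ∎

## 3. Two cubes and a cross-polytope: proof of Theorem 1

Let $X$ consist of the 16 vertices of two perpendicular cubes,
$$(\pm1,\pm1,\pm1,0,0,0),\qquad(0,0,0,\pm1,\pm1,\pm1).$$
Let $Y$ consist of the following orthonormal basis and its negatives:
$$e_1,\qquad e_6,\qquad \tfrac12(0,1,1,1,1,0),\qquad \tfrac12(0,1,1,-1,-1,0),$$
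$$\tfrac12(0,1,-1,1,-1,0),\qquad \tfrac12(0,1,-1,-1,1,0).$$
Put $\mathcal C=\frac1{\sqrt3}X\cup Y$. This is a set of 28 unit vectors.

**It is balanced.** Any two nonparallel vectors of $X\cup Y$ have inner product $0$ or $\pm1$. Also, for every $x\in\mathbb R^6$,
$$\sum_{y\in X}\langle x,y\rangle y=8x,\qquad \sum_{y\in Y}\langle x,y\rangle y=2x.$$
By the Lemma, both $X$ and $Y$ are balanced about every point of $X\cup Y$. So $\mathcal C$ is balanced.

**It is not group-balanced.** Let $x=(1,1,1,0,0,0)/\sqrt3$. The points of $\mathcal C$ having inner product $1/3$ with $x$ are its three neighbours on its cube. They span $W=\operatorname{span}(e_1,e_2,e_3)$, so every symmetry fixing $x$ preserves $W$. The only point of $\mathcal C\cap W$ having inner product $1/\sqrt3$ with $x$ is $e_1$. Hence every symmetry fixing $x$ also fixes $e_1$. ∎

After adjoining $\pm e_7,\dots,\pm e_n$ to $Y$, the same argument gives an example spanning $\mathbb R^n$ for every $n\ge6$.

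## 4. No symmetry at all: proof of Theorem 2

### A system of triples

Let $\mathcal T$ consist of the following 24 triples from $\{1,\dots,9\}$:

$$\begin{array}{cccccccc}
124&129&138&139&145&157&167&168\\
236&239&247&256&258&278&346&347\\
357&358&459&468&489&569&679&789
\end{array}$$

The *link* of $i$ is the graph whose edges are the pairs $jk$ with $ijk\in\mathcal T$. The links are the following unions of cycles:

$$\begin{array}{lll}
1:\ (2\,4\,5\,7\,6\,8\,3\,9)&\quad 2:\ (1\,4\,7\,8\,5\,6\,3\,9)&\quad 3:\ (1\,8\,5\,7\,4\,6\,2\,9)\\
4:\ (1\,2\,7\,3\,6\,8\,9\,5)&\quad 5:\ (1\,4\,9\,6\,2\,8\,3\,7)&\quad 6:\ (1\,7\,9\,5\,2\,3\,4\,8)\\
7:\ (1\,5\,3\,4\,2\,8\,9\,6)&\quad 8:\ (1\,3\,5\,2\,7\,9\,4\,6)&\quad 9:\ (1\,2\,3)(4\,5\,6\,7\,8)
\end{array}$$

In particular, every point lies in eight triples and every pair lies in two.

*Only the identity permutation preserves $\mathcal T$.* Such a permutation fixes 9, the only point with a disconnected link. It therefore preserves the triangle $(1\,2\,3)$ and the pentagon $(4\,5\,6\,7\,8)$. The triples that avoid 9 and contain a side of the triangle are $124$, $236$ and $138$, so $\{4,6,8\}$ is preserved.

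On the pentagon, 4 and 8 are adjacent and 6 is adjacent to neither. So 6 is fixed, hence so is the triple $236$, and hence so is the point 1. The triples containing 1 and 6 are $167$ and $168$. Thus $\{7,8\}\cap\{4,6,8\}=\{8\}$ is preserved. With two vertices fixed, the pentagon is fixed pointwise. Finally, $124$ shows that 2 is fixed, and then 3 is fixed too.

### The configuration

Work in the eight-dimensional space $V=\{z\in\mathbb R^9:\sum z_i=0\}$. Put
$$a_i=e_i-\tfrac19(1,\dots,1),\qquad b_T=\sum_{i\in T}a_i .$$
The $a_i$ are the vertices of a regular simplex; they span $V$ and sum to zero. (The $b_T$ are roots in a classical model of $E_8$, though we do not use this.) We have
$$\langle a_i,a_j\rangle=\delta_{ij}-\tfrac19,\qquad
\langle a_i,b_T\rangle=\begin{cases}2/3,&i\in T,\\-1/3,&i\notin T,\end{cases}\qquad
\langle b_T,b_U\rangle=|T\cap U|-1.$$

Let $A=\{a_1,\dots,a_9\}$ and $B=\{\pm b_T:T\in\mathcal T\}$. Let $\mathcal C$ consist of these $9+48=57$ vectors, scaled to unit length.

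**It is balanced.** The shells of $A$ about $a_i$ sum to $\pm a_i$, and its shells about $\pm b_T$ sum to $\pm b_T$.

For $B$, note that $\sum_{T\in\mathcal T} b_T=8\sum_i a_i=0$. Therefore
$$\sum_{T\ni i}b_T=8a_i+2\sum_{j\ne i}a_j=6a_i,\qquad \sum_{T\not\ni i}b_T=-6a_i .$$
Up to sign, these are the shell sums of $B$ about $a_i$. So $B$ is balanced about $a_i$.

The same formulas give $\sum_T\langle a_i,b_T\rangle b_T=6a_i$. By linearity, $\sum_T\langle z,b_T\rangle b_T=6z$ for all $z\in V$. Nonparallel vectors of $B$ have inner product $0$ or $\pm1$, so the Lemma shows that $B$ is balanced about each of its own points. Hence $\mathcal C$ is balanced.

**It has no symmetry.** After scaling, distinct simplex vertices have inner product $-1/8$. Every other inner product in $\mathcal C$ lies in $\{0,\pm\frac14,\pm\frac12,\pm1\}$. So a symmetry permutes the $a_i$, and therefore acts on $V$ as a permutation $\pi$ of the coordinates.

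It cannot send $b_T$, which has three positive coordinates, to some $-b_U$, which has six. Hence $\pi$ preserves $\mathcal T$, and $\pi$ is the identity. ∎

## 5. The design criterion: proof of Theorem 3

Recall that $\mathcal C$ is a *spherical $t$-design* if every polynomial of degree at most $t$ has the same average over $\mathcal C$ as over the sphere. We use the familiar consequence that a design has constant polynomial potentials.

Let $P$ be a one-variable polynomial of degree at most $t$. By the design property and rotation invariance, the function $w\mapsto\sum_{y\in\mathcal C}P(\langle w,y\rangle)$ is constant on the unit sphere. Its gradient at $x\in\mathcal C$,
$$\sum_{y\in\mathcal C}P'(\langle x,y\rangle)\,y,$$
is therefore a multiple of $x$. This remains true after dropping the terms $y=\pm x$.

At most $t$ inner products remain, and $P'$ is an arbitrary polynomial of degree less than $t$. Choose $P'$ to be 1 at any one of them and 0 at the others. The sum is then the corresponding shell sum. ∎

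## Appendix. Twenty-five points by hand: proof of Theorem 4

The construction here is classical. A Steiner triple system on 13 points gives 26 equiangular lines, and projecting along one line gives a strongly regular graph on 25 vertices [2, 5]. These graphs were found by Paulus [7] and Rozenfeld; see [2]. Lattices spanned by equiangular tight frames are studied in [1].

Our contribution is the proof of asymmetry, which recovers the 13 points from the roots of such a lattice. The only outside fact used is a standard one [4, Ch. 4, §6.1]: every automorphism of the root system $A_{12}=\{e_p-e_q:p\ne q\}$ is plus or minus a coordinate permutation.

### Step 1: a block with trivial stabilizer

The 26 blocks $\{i,i+1,i+4\}$ and $\{i,i+2,i+7\}$ in $\mathbb Z/13$ cover every pair exactly once, because their differences are $\pm1,\dots,\pm6$. Interchange 0 and 1 in the four blocks
$$\{0,3,12\},\quad\{0,6,8\},\quad\{1,3,8\},\quad\{1,6,12\}.$$
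This is the usual Pasch switch, and it does not change the pairs covered. Call the new system $\mathcal S$. It contains the block $D=\{0,3,8\}$.

The other blocks through the points of $D$ give three matchings on the remaining ten points:
$$\begin{aligned}
M_0&:\ \{1,4\},\ \{2,7\},\ \{5,11\},\ \{6,12\},\ \{9,10\},\\
M_3&:\ \{1,12\},\ \{2,6\},\ \{4,7\},\ \{5,10\},\ \{9,11\},\\
M_8&:\ \{1,6\},\ \{2,10\},\ \{4,5\},\ \{7,11\},\ \{9,12\}.
\end{aligned}$$
Both $M_0\cup M_8$ and $M_3\cup M_8$ are 10-cycles. The union $M_0\cup M_3$ consists of the square $(5,11,9,10)$ and the hexagon $(1,4,7,2,6,12)$.

An automorphism of $\mathcal S$ preserving $D$ therefore fixes 8 and preserves the square. So it preserves the set $\{2,4,7,12\}$ of $M_8$-partners of the square's vertices. On the hexagon, this set induces the path $4,7,2$ and the isolated vertex 12. Thus 7 and 12 are fixed, and so are their partners 11 and 9.

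The block $\{3,9,11\}$ shows that 3 is fixed, and hence so is 0. Following the 10-cycle $M_0\cup M_8$ from 7 now shows that every point is fixed.

### Step 2: the configuration is balanced

Let $\mathbf 1_B\in\mathbb R^{13}$ be the indicator vector of a block $B$, and let $\mathbf 1$ be the all-ones vector. Put $c=(6+\sqrt{10})/26$, so that $26c^2-12c+1=0$, and let $v_B=\mathbf 1_B-c\mathbf 1$. Each point lies in six blocks and each pair in one. Hence
$$\langle v_B,v_{B'}\rangle=|B\cap B'|-\tfrac12,\qquad
\sum_Bv_Bv_B^{\mathsf T}=5I+(1-12c+26c^2)\mathbf 1\mathbf 1^{\mathsf T}=5I.\tag{1}$$

For $B\ne D$, choose $u_B=\pm v_B$ with $\langle u_B,v_D\rangle=\frac12$. Its projection onto $v_D^\perp\cong\mathbb R^{12}$ is $w_B=u_B-\frac15v_D$. These 25 vectors have squared length $\frac{12}5$ and mutual inner products $\frac25$ or $-\frac35$. Scaled to unit length, they form our configuration.

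Applying the second identity in (1) to $v_D$ gives $\sum u_B=5v_D$, so $\sum w_B=0$. Applying it to one of the 25 vectors $w$ and projecting gives $\sum\langle w,w_B\rangle w_B=5w$. So the two shells about $w$ other than $\{w\}$ have sums $S$ and $S'$ satisfying
$$S+S'=-w,\qquad \tfrac25S-\tfrac35S'=\tfrac{13}5w .$$
Both are therefore multiples of $w$.

### Step 3: the roots of the lattice

Let $L$ be the integer span of all the $v_B$. We claim that its vectors of squared length 2 are exactly the $e_p-e_q$ with $p\ne q$.

An element $\sum n_Bv_B$ of $L$ has the form $k-mc\mathbf 1$, where $m=\sum n_B$ and $k\in\mathbb Z^{13}$ has coordinate sum $3m$. Its squared length is $|k|^2-m^2/2$. Suppose this equals 2. Cauchy–Schwarz gives $2+m^2/2\ge 9m^2/13$, so $|m|\le3$. Integrality of $k$ gives $2+m^2/2=|k|^2\ge3|m|$, which excludes $|m|=1,2,3$. Thus $m=0$ and the vector is some $e_p-e_q$.

Conversely, let $[p]$ be the class of $e_p$ in $\mathbb Z^{13}$ modulo the integer span of the $\mathbf 1_B$. It suffices to show that all the $[p]$ are equal. Indeed, an expression $e_p-e_q=\sum n_B\mathbf 1_B$ has $\sum n_B=0$, so it also equals $\sum n_Bv_B$.

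Summing blocks around the square gives $2[0]=2[3]$, and summing around the hexagon gives $3[0]=3[3]$. So $[0]=[3]$. Points two steps apart on either cycle therefore have equal classes:
$$[1]=[7]=[6],\qquad[4]=[2]=[12],\qquad[5]=[9],\qquad[10]=[11].$$
All pairs in $M_8$ have the same sum, namely $[1]+[6]=2[1]$. The pairs $\{7,11\}$, $\{2,10\}$ and $\{4,5\}$ give in turn $[11]=[1]$, $[2]=[1]$ and $[5]=[1]$. So all ten points outside $D$ have class $[1]$. The points of $D$ have class $-2[1]$, which equals $[1]$ because $\{1,2,5\}$ is a block. This proves the claim.

### Step 4: the configuration has no symmetry

Extend a symmetry to an orthogonal map $g$ of $\mathbb R^{13}$ fixing $v_D$. Then $g$ permutes the $u_B$, so it preserves $L$. By Step 3 it preserves $A_{12}$. It therefore acts on $\mathbf 1^\perp$ as $\pm\pi$ for a coordinate permutation $\pi$, and it commutes with the projection onto $\mathbf 1^\perp$.

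The projection of $v_B$ is $\mathbf 1_B-\frac3{13}\mathbf 1$. This vector has three positive coordinates, while its negative has ten. Since $gv_D=v_D$, the sign is $+$ and $\pi(D)=D$. Since each $gv_B$ is some $\pm v_{B'}$, the same observation shows that $\pi$ maps blocks to blocks.

By Step 1, $\pi$ is the identity. Thus $g$ fixes $\mathbf 1^\perp$ pointwise. It also fixes $v_D$, which lies outside $\mathbf 1^\perp$ because $c\ne3/13$. So $g$ is the identity. ∎
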